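\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\MMF}{\texttt{MMF}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Z}{\mathbb{Z}}

\title{Two Passes without a Maximal Matching:\\ A $3/5$-Approximation for Maximum Matching in the Data Stream Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum matching problem in the semi-streaming model with two passes. The best approximation ratio known so far is $2-\sqrt2\approx0.5858$, and it is obtained by algorithms that spend their first pass on a greedy maximal matching. Feldman and Szarf proposed using the first pass differently, and obtained in this way a ratio of $7/13$ for general graphs. Our main result is a deterministic two-pass algorithm of this kind with an approximation ratio of $3/5$ for general graphs. This is the first improvement over $2-\sqrt2$, even for bipartite graphs.

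We also prove that abandoning the maximal matching is necessary: $2-\sqrt2$ is the optimal ratio for two-pass algorithms whose first pass only runs the greedy algorithm. Finally, we improve the inapproximability bound for arbitrary two-pass algorithms from $8/9$ to $1-\frac1{2e}\approx0.8161$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A semi-streaming algorithm~\cite{FKMSZ} reads the edges of an $n$-vertex graph in an adversarial order, using only $O(n\log^c n)$ bits of memory for some constant $c$. With one pass, the greedy algorithm finds a maximal matching, and hence a $1/2$-approximation of the maximum matching. Assadi, Jiang and Xiang~\cite{AJX2} recently proved that this is optimal. The next question is what a second pass can add.

Konrad, Magniez and Mathieu~\cite{KMM} showed that two passes suffice to beat $1/2$. After improvements in~\cite{EHM,KT}, Konrad~\cite{Konrad} reached $2-\sqrt2$ for bipartite graphs. These algorithms compute a greedy maximal matching in the first pass and augment it in the second. Following Feldman and Szarf~\cite{FS}, we call an algorithm \emph{maximal-matching-first} (\MMF) if its first pass computes the greedy matching and retains nothing else. Feldman and Szarf argued that progress should come from non-{\MMF} algorithms, and gave one with a ratio of $7/13$ for general graphs. However, the record then returned to an {\MMF} algorithm: Azarmehr, Behnezhad and Roghani~\cite{ABR} obtained $2-\sqrt2-\eps$ for general graphs, and asked whether $2-\sqrt2$ can be exceeded in two passes. Our main result, proved in Section~\ref{sec:algorithm}, answers this question.

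\begin{restatable}{theorem}{ThmAlg}\label{thm:alg}
There is a deterministic non-{\MMF} two-pass algorithm that uses $O(n\log n)$ bits and finds a $3/5$-approximate maximum matching in every graph.
\end{restatable}

\begin{table}[t]
\caption{Approximation ratios of two-pass semi-streaming algorithms, up to an arbitrarily small constant in the earlier results and in the hardness results.}\label{tbl:results}
\centering
\begin{tabular}{l|l|l}
\textbf{Result} & \textbf{State-of-the-Art} & \textbf{This Paper}\\\hline
Algorithm, bipartite graphs & $2-\sqrt2\approx0.5858$ \cite{Konrad} & $3/5$ (Theorem~\ref{thm:alg})\\
Algorithm, general graphs & $2-\sqrt2\approx0.5858$ \cite{ABR} & $3/5$ (Theorem~\ref{thm:alg})\\\hline
Hardness, {\MMF} algorithms & $2/3$ \cite{KN21} & $2-\sqrt2$ (Theorem~\ref{thm:mmf})\\
Hardness, all algorithms & $8/9$ \cite{KN24,LNNS} & $1-\frac1{2e}\approx0.8161$ (Theorem~\ref{thm:hard})
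\end{tabular}
\end{table}

The algorithm rests on two ideas.
\begin{itemize}
\item The first pass stores a bounded-degree \emph{directed} graph whose in-capacities exceed its out-capacities. This sorts the vertices into three classes, whereas a maximal matching gives only two. The asymmetry forces any vertex cover of the stored edges to be large compared with the top class.
\item The second pass greedily raises vertex values until they form a fractional vertex cover. Its starting values are not fixed in advance. They are chosen between the passes to do well against every possible vertex cover of the stored edges, and the minimax theorem shows that a good choice exists.
\end{itemize}

Konrad and Naidu~\cite{KN21} showed that two-pass {\MMF} algorithms cannot beat $2/3$, which left open whether non-{\MMF} algorithms are really stronger. In Section~\ref{sec:mmf} we determine the optimal ratio of {\MMF} algorithms.

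\begin{restatable}{theorem}{ThmMMF}\label{thm:mmf}
For every constant $\eps>0$, no two-pass {\MMF} semi-streaming algorithm finds a $(2-\sqrt2+\eps)$-approximate maximum matching with constant probability, even in bipartite graphs.
\end{restatable}

This bound is matched by~\cite{ABR}. Together, Theorems~\ref{thm:alg} and~\ref{thm:mmf} separate the two kinds of algorithms, and so confirm the thesis of~\cite{FS}. In Appendix~\ref{app:hard} we use the same tools to bound all two-pass algorithms.

\begin{restatable}{theorem}{ThmHard}\label{thm:hard}
For every constant $\eps>0$, no two-pass semi-streaming algorithm finds a $(1-\frac1{2e}+\eps)$-approximate maximum matching with constant probability, even in bipartite graphs.
\end{restatable}

Table~\ref{tbl:results} summarizes our results. We do not determine the optimal two-pass ratio. It lies between $3/5$ and $1-\frac1{2e}$, and we do not claim that either end is tight.

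\subsection{Related Work}

Greedy $b$-matchings with unequal capacities were used for the second pass in~\cite{EHM,KT,BKSW,ABR}, whereas we use one for the first pass. Large capacities and distinct edges were used in~\cite{ABR} to neutralize small odd sets, and we borrow this idea. Our second pass is a form of the water-filling method known from online vertex cover~\cite{WW} and from vertex-arrival streams~\cite{Kap13}.

Our hardness proofs build on the \emph{blueprints} of Assadi, Jiang and Xiang~\cite{AJX1} and on their delayed random walks~\cite{AJX2}. Blueprints are expanded into graphs using nearly orthogonal vectors, as in~\cite{FLNRRS,GKK}. We need a variant of this framework and a direct product version of its guarantee, so we give self-contained proofs. Replacing the edges of one hard instance by copies of another is the approach of~\cite{KN24,LNNS}; the latter paper rules out ratios above $1-3^{-p}$ in $p$ passes.

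With three passes, a ratio of $5/8$ is known for bipartite graphs~\cite{KNS} and $11/18$ for triangle-free graphs~\cite{FS}. For general graphs we know of no three-pass ratio above $2-\sqrt2$, so Theorem~\ref{thm:alg} is an improvement there too. A ratio of $1-\eps$ can be obtained in $O(\eps^{-2})$ passes~\cite{ALT,Chen}.

\section{Preliminaries}

The input is a simple graph $G=(V,E)$ on $n$ known vertices. Only the memory of the algorithm is restricted, and not its running time. We write $\mu(H)$ for the maximum size of a matching in a graph or edge set $H$, and $a^+$ for $\max\{a,0\}$. A \emph{fractional vertex cover} of $G$ is a function $X\colon V\to\mathbb R_{\ge0}$ with $X(u)+X(v)\ge1$ for every edge $uv$. It satisfies $\mu(G)\le\sum_uX(u)$.

We use two classical results. The Tutte--Berge formula (see~\cite{Schrijver}) says that every graph $H$ has a vertex set $S$ with
\begin{equation}\label{eq:TB}
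\mu(H)=|S|+\sum_{B}\lfloor|B|/2\rfloor,
\end{equation}
where $B$ ranges over the connected components of $H-S$. The minimax theorem says that $\min_a\max_b\Psi(a,b)=\max_b\min_a\Psi(a,b)$ when $a$ and $b$ range over non-empty compact convex sets, and $\Psi$ is continuous, convex in $a$ and concave in $b$.

Our hardness results use a fixed input distribution, so we may fix the coins of the algorithm and treat it as deterministic. Its output is a function of its final memory state, and it fails if it outputs a pair that is not an edge. Logarithms are in base $2$.

\section{Two-Pass Non-{\MMF} Algorithm}\label{sec:algorithm}

This section is devoted to our main result.
\ThmAlg*

The algorithm appears as Algorithm~\ref{alg:main}. Let $k=10^6$. The first pass greedily builds a set $A$ of arcs in which out-degrees $d^+$ are at most $5k$ and in-degrees $d^-$ are at most $8k$. Let $H_1$ be the set of edges underlying these arcs. The \emph{label} $z(u)\in\{0,1,2\}$ of a vertex is the number of these two bounds that it has reached at the end of the pass. Each label $z$ has an interval $[L_z,U_z]$:
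\[
[L_0,U_0]=[0,\,0.533],\qquad [L_1,U_1]=[0.3,\,0.7],\qquad [L_2,U_2]=[0.467,\,1].
\]
In the second pass every vertex has a \emph{value} $x$, which grows by $g(x)/k$ whenever an edge is stored at this vertex. Here
\[
g(x)=\begin{cases}1/4&\text{if }x<0.3,\\ 1/2&\text{if }0.3\le x<0.7,\\ 3/4&\text{if }x\ge0.7,\end{cases}
\qquad\text{and we let}\qquad c_z(f)=\int_f^{U_z}\frac{dx}{g(x)}.
\]
Thus, about $k\cdot c_z(f)$ stored edges raise a value from $f$ to $U_z$.

The starting values come from a game played between the passes. A \emph{plan} gives every vertex $u$ a floor $f(u)\in[L_{z(u)},U_{z(u)}]$ and a ceiling $h(u)\in[U_{z(u)},1]$, such that
\begin{equation}\label{eq:plan}
h(u)+f(v)\ge1\quad\text{and}\quad h(v)+f(u)\ge1\qquad\text{for all }uv\in H_1.
\end{equation}
A \emph{scenario} gives every vertex two numbers $y(u),\eta(u)\in[0,1]$, such that
\begin{align}
y(u)+y(v)+\min\{\eta(u),\eta(v)\}&\ge1\qquad\text{for all }uv\in H_1,\label{eq:S1}\\
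\sum_{(u,v)\in A}(1-y(u)-y(v))^+&\le\frac k{20}\sum_u\eta(u).\label{eq:S2}
\end{align}
Intuitively, a scenario is a guess of the structure~\eqref{eq:TB} of the graph that will eventually be stored: $y$ describes the set $S$, and $\eta$ marks the small components. A scenario is \emph{basic} if every pair $(y(u),\eta(u))$ is one of $(1,0)$, $(\frac12,0)$, $(0,1)$ and $(0,0)$. Given a plan and a scenario, define
\[
\cost(u)=f(u)+y(u)\bigl[c_{z(u)}(f(u))+h(u)-U_{z(u)}\bigr]+\eta(u)\bigl(\tfrac12-f(u)\bigr)^+,
\]
and let their \emph{excess} be $\sum_u[\cost(u)-1.666\,y(u)-0.51\,\eta(u)]$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Maximum Matching via Unbalanced Arcs}}\label{alg:main}
\tcp{First Pass}
Let $A\gets\varnothing$.\;
\For{every arriving edge $uv$ (both tests use the degrees from before its arrival)}{
 \lIf{$d^+(u)<5k$ and $d^-(v)<8k$}{add the arc $(u,v)$ to $A$.}
 \lIf{$d^+(v)<5k$ and $d^-(u)<8k$}{add the arc $(v,u)$ to $A$.}
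}
\BlankLine
\tcp{Between the Passes}
Among the plans whose entries are multiples of $\frac1{kn}$, choose a plan $(f,h)$ that minimizes the maximum excess over all basic scenarios.\label{line:plan}\;
\BlankLine
\tcp{Second Pass}
Let $H_2\gets\varnothing$, and let $x(u)\gets f(u)$ for every $u\in V$.\;
\For{every arriving edge $uv\notin H_1$}{
 \If{$x(u)+x(v)<1$}{
  Add $uv$ to $H_2$. Increase $x(u)$ by $g(x(u))/k$ and $x(v)$ by $g(x(v))/k$.\;
 }
}
\Return{a maximum matching of $H=(V,H_1\cup H_2)$.}
\end{algorithm}

We first check the space complexity.

\begin{observation}\label{obs:space}
Algorithm~\ref{alg:main} can be implemented using $O(n\log n)$ bits.
\end{observation}
\begin{proof}
The set $A$ has at most $5kn$ arcs. A vertex receives an edge of $H_2$ only while its value is below $1$, and each such edge raises the value by at least $\frac1{4k}$. Hence $|H_2|=O(n)$. All values are multiples of $\frac1{4kn}$. Line~\ref{line:plan} can be carried out by enumeration, since each of its plans and basic scenarios takes $O(n\log n)$ bits.\footnote{Minimizing the maximum excess over all scenarios is a linear program of polynomial size, and rounding its solution as in Corollary~\ref{cor:minimax} is equally good. So the algorithm runs in polynomial time if polynomial workspace is available between the passes.}
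\end{proof}

We turn to the approximation ratio, starting with the structure created by the first pass.

\begin{lemma}\label{lem:labels}
A vertex of label $0$ has $d^-\le d^+<5k$, and a vertex of label $1$ has $d^+=5k$. Every edge $uv\notin H_1$ satisfies $z(u)+z(v)\ge2$. Moreover, $z+z'\ge2$ implies $U_z+L_{z'}\ge1$.
\end{lemma}
\begin{proof}
We show by induction on time that $d^-(v)\le d^+(v)$ as long as $d^+(v)<5k$. Suppose that an arc $(u,v)$ is added while $d^+(v)<5k$. Then $d^+(u)<5k$, so $d^-(u)<8k$ by the induction hypothesis, and the arc $(v,u)$ is added as well. This proves the invariant, and with it the first statement.

If $uv\notin H_1$, then $u$ has reached its out-capacity or $v$ its in-capacity, and the same holds with $u$ and $v$ exchanged. This gives $z(u)+z(v)\ge2$. The last statement holds since $U_z+L_{2-z}=1$ and $L_0\le L_1\le L_2$.
\end{proof}

Our next goal is to answer each scenario with a plan of non-positive excess. For this purpose, define four functions $\Phi_0,\Phi_1,\Phi_2,\Gamma$ on $[0,1]$ by linear interpolation of the first four rows of Table~\ref{tbl:functions}. Note that $\Phi_0\le\Phi_1\le\Phi_2$, and that $\Gamma$ is non-decreasing and $1$-Lipschitz.

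\begin{table}[ht]
\caption{The functions used in the analysis. Every row is linear between consecutive columns.}\label{tbl:functions}
\centering
\begin{tabular}{l|ccccc}
$y$&$0$&$1/4$&$1/2$&$3/4$&$1$\\\hline
$\Phi_0(y)$&$0$&$0.4165$&$0.7$&$1$&$1$\\
$\Phi_1(y)$&$0.3$&$0.5$&$0.7$&$1$&$1$\\
$\Phi_2(y)$&$0.467$&$0.6835$&$0.9$&$1$&$1$\\
$\Gamma(y)$&$-0.3$&$-0.0835$&$0.115$&$0.115$&$0.115$\\\hline
$\Phi_1(y)+\Gamma(y)$&$0$&$0.4165$&$0.815$&$1.115$&$1.115$\\
$\Phi_2(y)+\Gamma(y)-1.6\,\Gamma(1-y)$&$-0.017$&$0.416$&$0.831$&$1.2486$&$1.595$\\
$1.666\,y$&$0$&$0.4165$&$0.833$&$1.2495$&$1.666$
\end{tabular}
\end{table}

\begin{lemma}\label{lem:first_pass}
Every scenario satisfies $\sum_u\Phi_{z(u)}(y(u))\le1.666\sum_uy(u)+0.01\sum_u\eta(u)$.
\end{lemma}
\begin{proof}
Let $(a_0,b_0)=(0,0)$, $(a_1,b_1)=(1,0)$ and $(a_2,b_2)=(1,1.6)$. Table~\ref{tbl:functions} shows that
\[
\Phi_j(y)+a_j\Gamma(y)-b_j\Gamma(1-y)\le1.666\,y\qquad\text{for all }j\in\{0,1,2\}\text{ and }y\in[0,1].
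\]
By Lemma~\ref{lem:labels}, the point $(d^+(u),d^-(u))/(5k)$ is a convex combination of the points $(a_j,b_j)$ with $j\ge z(u)$. Since $\Phi_{z(u)}\le\Phi_j$ for these $j$, we get
\[
\Phi_{z(u)}(y(u))+\frac{d^+(u)\,\Gamma(y(u))-d^-(u)\,\Gamma(1-y(u))}{5k}\le1.666\,y(u).
\]
Now sum over $u$. By the properties of $\Gamma$ and by~\eqref{eq:S2}, the fractions add up to
\[
\frac1{5k}\sum_{(u,v)\in A}\bigl[\Gamma(y(u))-\Gamma(1-y(v))\bigr]\ge-\frac1{5k}\sum_{(u,v)\in A}(1-y(u)-y(v))^+\ge-0.01\sum_u\eta(u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:response}
For every scenario there is a plan with $\cost(u)\le\Phi_{z(u)}(y(u))+\eta(u)/2$ for all $u$.
\end{lemma}
\begin{proof}
We drop the argument $u$ when discussing a single vertex. A vertex of label $2$ gets $h=1$. The floors $0.467$, $0.7$ and $1$ give it the costs $0.467+0.866y+0.033\eta$, $0.7+0.4y$ and $1$, respectively. Since $\Phi_2(y)=\min\{0.467+0.866y,\,0.7+0.4y,\,1\}$, one of these floors is as required.

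For the other vertices, let $\hat y=y/(1-\eta)$, or $\hat y=1$ if $\eta=1$. Then $y\le\hat y$, and $\hat y\ge\theta$ implies $\eta\ge1-y/\theta$. By~\eqref{eq:S1}, every edge $uv\in H_1$ has $\hat y(u)+\hat y(v)\ge1$. We choose the floor and the ceiling as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
Case&Condition&$f$&$h$\\\hline
(a)&$\hat y<1/4$&$L_z$&$U_z$\\
(b)&$1/4\le\hat y<1/2$&$0.3$&$U_z$\\
(c)&$1/2\le\hat y\le3/4$&$1/2$ if $y<1/2$, and $U_z$ otherwise&$0.7$\\
(d)&$\hat y>3/4$&$1/2$ if $y<1/2$, and $U_z$ otherwise&$1$
\end{tabular}
\end{center}
Let us verify that $h(u)+f(v)\ge1$ for $uv\in H_1$. If one of the labels is $2$, this follows from Lemma~\ref{lem:labels}. Otherwise, it is trivial when $u$ is in Case~(d). When $u$ is in Case~(c), we have $\hat y(v)\ge1/4$, and so $f(v)\ge0.3$. When $u$ is in Case~(a) or~(b), we have $\hat y(v)>1/2$, and so $f(v)\ge1/2$, while $h(u)\ge0.533$.

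It remains to bound the costs. We use
\[
c_0(0)=1.666,\quad c_0(0.3)=0.466,\quad c_0(0.5)=0.066,\quad c_1(0.3)=0.8,\quad c_1(0.5)=0.4.
\]

\emph{Cases (a) and (b).} Here $y<1/2$. For label $1$ the cost is $0.3+0.8y+0.2\eta=\Phi_1(y)+0.2\eta$. For label $0$ in Case~(a), the cost is $1.666y+\eta/2=\Phi_0(y)+\eta/2$. For label $0$ in Case~(b), the cost is $0.3+0.466y+0.2\eta$. If $y\ge1/4$, then $0.3+0.466y\le\Phi_0(y)$. If $y<1/4$, then $0.3+0.466y=\Phi_0(y)+0.3(1-4y)\le\Phi_0(y)+0.3\eta$.

\emph{Cases (c) and (d) with $y<1/2$.} For both labels the cost is at most $\frac12+(h-0.3)y$. In Case~(c) we have $\eta\ge1-2y$, so $\cost-\eta/2\le1.4y$. In Case~(d) we have $\eta\ge1-\frac43y$, so $\cost-\eta/2\le(0.7+\frac23)y\le1.4y$. Finally, $1.4y\le\Phi_0(y)\le\Phi_1(y)$ on $[0,\frac12]$.

\emph{Cases (c) and (d) with $y\ge1/2$.} The cost is $U_z+y(h-U_z)\le0.7+y(h-0.7)$. In Case~(c) this is $0.7\le\Phi_0(y)$. In Case~(d) it is at most $1$, which suffices for $y\ge3/4$. For $y\in[\frac12,\frac34]$, the bound $\eta\ge1-\frac43y$ gives $\cost-\eta/2\le0.2+\frac{29}{30}y\le0.1+1.2y=\Phi_0(y)$.
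\end{proof}

The algorithm must commit to a plan without knowing the scenario. The next corollary shows that this costs almost nothing.

\begin{corollary}\label{cor:minimax}
The plan chosen in Line~\ref{line:plan} has an excess of at most $2/k$ in every basic scenario.
\end{corollary}
\begin{proof}
The plans and the scenarios form non-empty compact convex sets. The excess is linear in the scenario. It is convex in the plan, because $g$ is non-decreasing and hence $c_z$ is convex. By Lemmata~\ref{lem:first_pass} and~\ref{lem:response}, every scenario has a plan of excess at most $0$. By the minimax theorem, a single plan has an excess of at most $0$ in all scenarios. Round its entries up to multiples of $\frac1{kn}$. The result is still a plan, and every cost grows by at most $\frac2{kn}$.
\end{proof}

We now analyze the second pass. From here on, $(f,h)$ is the chosen plan, $x(u)$ is the final value of $u$, and $D(u)$ is the degree of $u$ in $H_2$.

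\begin{lemma}\label{lem:second_pass}
We have $\sum_ux(u)\le\sum_uf(u)+|H_2|/k$, and every vertex $u$ satisfies
\[
D(u)/k+(h(u)-x(u))^+\le c_{z(u)}(f(u))+h(u)-U_{z(u)}+3/k.
\]
\end{lemma}
\begin{proof}
If $a+a'<1$, then $g(a)+g(a')\le1$, because $a\ge0.7$ forces $a'<0.3$. So every edge of $H_2$ raises the sum of the values by at most $1/k$, which gives the first inequality.

Write $U=U_{z(u)}$ and $m=\min\{x(u),U\}$. When an edge $uv$ enters $H_2$, the current value of $u$ is below $1-L_{z(v)}$, which is at most $U$ by Lemma~\ref{lem:labels}. Hence, only the last increase of this value can go beyond $U$. At most two further increases cross $0.3$ or $0.7$. Over the interval traversed by any other increase, the integral of $1/g$ is exactly $1/k$. Therefore, $D(u)/k\le\int_{f(u)}^m dx/g(x)+3/k$. Since $g\le1$, we also have
\[
(h(u)-x(u))^+\le h(u)-m\le h(u)-U+\int_m^U\frac{dx}{g(x)}.
\]
Adding the last two inequalities completes the proof.
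\end{proof}

Let $S$ be a set satisfying~\eqref{eq:TB} for the stored graph $H$. Call a component of $H-S$ \emph{small} if it has between $2$ and $10^4$ vertices, and \emph{large} if it has more. Let $(y(u),\eta(u))$ be $(1,0)$ on $S$, $(\frac12,0)$ on large components, $(0,1)$ on small components and $(0,0)$ elsewhere. Every edge $uv$ of $H$ either has $y(u)+y(v)\ge1$ or lies inside a small component, and there are at most $5000\sum_u\eta(u)$ edges of the second kind. Thus, \eqref{eq:S1} and~\eqref{eq:S2} hold, and $(y,\eta)$ is a basic scenario. Moreover,
\begin{equation}\label{eq:H2}
|H_2|\le\sum_uy(u)D(u)+5000\sum_u\eta(u).
\end{equation}

\begin{lemma}\label{lem:cover}
$\mu(G)\le\sum_u\cost(u)+\frac3k\sum_uy(u)+0.005\sum_u\eta(u)$.
\end{lemma}
\begin{proof}
Define
\[
X(u)=x(u)+y(u)\,(h(u)-x(u))^++\eta(u)\,(\tfrac12-x(u))^+.
\]
We claim that $X$ is a fractional vertex cover of $G$. An edge $uv$ outside $H$ was rejected in the second pass, so $x(u)+x(v)\ge1$. An edge $uv$ of $H$ satisfies both inequalities in~\eqref{eq:plan}; for edges of $H_2$ this follows from Lemma~\ref{lem:labels}. There are three possibilities for such an edge.
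\begin{itemize}
\item It has an endpoint in $S$, say $u$. Then $X(u)+X(v)\ge h(u)+f(v)\ge1$.
\item It lies in a large component. Then $X(u)+X(v)\ge\frac12(f(u)+h(u))+\frac12(f(v)+h(v))\ge1$.
\item It lies in a small component. Then $X(u)$ and $X(v)$ are both at least $1/2$.
\end{itemize}
Therefore $\mu(G)\le\sum_uX(u)$. By the first part of Lemma~\ref{lem:second_pass}, Inequality~\eqref{eq:H2} and $x\ge f$,
\[
\sum_uX(u)\le\sum_u\Bigl(f(u)+y(u)\bigl[D(u)/k+(h(u)-x(u))^+\bigr]+\eta(u)\bigl[(\tfrac12-f(u))^++0.005\bigr]\Bigr).
\]
The lemma now follows from the second part of Lemma~\ref{lem:second_pass}.
\end{proof}

The next corollary and Observation~\ref{obs:space} prove Theorem~\ref{thm:alg}.

\begin{corollary}
$\mu(H)\ge\frac35\mu(G)$.
\end{corollary}
\begin{proof}
We may assume that $G$ has an edge, so that $\mu(H)\ge1$. Lemma~\ref{lem:cover} and Corollary~\ref{cor:minimax} give
\[
\mu(G)\le1.666003\sum_uy(u)+0.515\sum_u\eta(u)+2\cdot10^{-6}.
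\]
Each vertex of $S$ contributes $1.666003$ to the right hand side. A large component $B$ contributes $1.666003\,|B|/2\le1.6662\lfloor|B|/2\rfloor$. A small component $B$ contributes $0.515\,|B|\le1.545\lfloor|B|/2\rfloor$. By~\eqref{eq:TB}, we get $\mu(G)\le1.6662\,\mu(H)+2\cdot10^{-6}\le\frac53\mu(H)$.
\end{proof}

\section{Tight Bound for Two-Pass {\MMF} Algorithms}\label{sec:mmf}

We now show that no {\MMF} algorithm can match Algorithm~\ref{alg:main}.
\ThmMMF*

We start with a variant of the blueprints of~\cite{AJX1}. Fix integers $r\ge2$ and $P\ge1$, and a finite set of \emph{tags} divided into left and right tags. A \emph{type} is a pair $(a,\sigma)$ of a tag and a string $\sigma\in\Z_r^P$. A \emph{blueprint} consists of a set $C$ of types and a matching between left and right types, whose edges we call \emph{links}. Every link has a \emph{round} $p\in[P]$. A link of round $p$ between $(a,\sigma)$ and $(a',\sigma')$ must obey the \emph{ban condition}:
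\[
\text{for every }z\in\Z_r^{P-p+1},\text{ at least one of }(a,\sigma_{<p}z)\text{ and }(a',\sigma'_{<p}z)\text{ is in }C.
\]
Let $\Lambda$ be the number of links, and let $\nu=\Lambda/r^P$ and $\kappa=|C|/r^P$.

A blueprint is expanded into a graph using a parameter $d$. Asymptotic notation refers to $d\to\infty$ with the blueprint fixed. Let $t=\lfloor2^{d^{1/3}}\rfloor$, and fix $v_1,\dots,v_t\in\{\pm1\}^d$ with $|\langle v_i,v_j\rangle|\le d^{3/4}$ for $i\ne j$. Random vectors have this property by Hoeffding's inequality. For $w\in Y=\Z_{rd}^d$, let
\[
\lambda_j(w)=\bigl\lfloor(\langle w,v_j\rangle\bmod rd)/d\bigr\rfloor\in\Z_r.
\]
For $c\in\{0,\dots,r-1\}$, adding $cv_j$ to $w$ increases $\lambda_j(w)$ by $c$. Adding $cv_{j'}$ with $j'\ne j$ leaves $\lambda_j(w)$ unchanged, unless $\langle w,v_j\rangle$ is within $rd^{3/4}$ of a multiple of $d$. We call such a $w$ \emph{$j$-unstable}. Since $\langle w,v_j\rangle$ is uniform modulo $rd$ for a uniform $w$, only an $o(1)$ fraction of $Y$ is $j$-unstable.

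Let $\Omega$ be the set of arrays $w=(w_{p,i})$ with entries in $Y$, indexed by $1\le p\le P$ and $p\le i\le P+1$, and let $b=|\Omega|$. The vertices of the expansion are the pairs $(a,w)$ of a tag and an array. Since $\log b=O(d\log d)$, the number $t$ grows faster than any power of $\log b$. Draw $J_1,\dots,J_P\in[t]$ independently and uniformly. The type of the vertex $(a,w)$ is $(a,S(w))$, where
\[
S(w)_i=\sum_{p\le i}\lambda_{J_p}(w_{p,i})\qquad\text{for }i\in[P].
\]
Every type has exactly $b/r^P$ vertices.

Consider $j\in[t]$ and a link of round $p$ between a left type $(a,\sigma)$ and a right type $(a',\sigma')$. Let $\Delta_i=(\sigma'_i-\sigma_i)\bmod r$ for $i\le P$, and let $\Delta_{P+1}=1$. For every array $w$ that would satisfy $S(w)_{\le p}=\sigma_{\le p}$ if $J_p$ were $j$, create an edge between $(a,w)$ and $(a',w')$, where $w'$ is obtained from $w$ by
\[
\text{adding }\Delta_iv_{J_i}\text{ to }w_{i,i}\text{ for }i<p,\qquad\text{and adding }\Delta_iv_j\text{ to }w_{p,i}\text{ for }p\le i\le P+1.
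\]
Let $E_{p,j}$ be the set of edges created for $j$ by all links of round $p$. It has at most $\Lambda b$ edges, and it depends on $J$ only through $J_{<p}$. These sets are pairwise disjoint, because column $P+1$ of $w'-w$ determines $p$ and $j$. The edges of $E_{p,J_p}$ are the \emph{special} edges of round $p$.

\begin{observation}\label{obs:expansion}
The special edges contain a matching of size $\nu b$. There is a set $\widehat C$ of $(\kappa+o(1))b$ vertices that contains all vertices with types in $C$ and touches every non-special edge.
\end{observation}
\begin{proof}
If $j=J_p$ and $S(w)=\sigma$, then $S(w')=\sigma'$. So every link yields a perfect matching between the vertices of its two types. Let $\widehat C$ consist of the vertices whose type is in $C$ and of the vertices having a $J_p$-unstable entry $w_{p,i}$ for some $p$ and $i$. If $j\ne J_p$ and $w$ has no such entry, then $S(w)=\sigma_{<p}z$ and $S(w')=\sigma'_{<p}z$ for the same $z$. The ban condition then puts an endpoint of the edge in $\widehat C$.
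\end{proof}

For a constant $\delta>0$, an \emph{instance} of the blueprint is obtained by deleting every edge of the expansion independently with probability $\delta$. Its stream presents the rounds in order, and round $p$ lists the surviving edges of $\bigcup_jE_{p,j}$ in a fixed order. We stream $N$ independent instances together by presenting round $1$ of all of them, then round $2$, and so on. For a constant $\gamma>0$, an output is \emph{lucky} if, for some $p$, it contains at least $\gamma Nb$ special edges of round $p$, and none of these edges was deleted. The next lemma is needed here only for $N=1$; Appendix~\ref{app:hard} uses the general case.

\begin{lemma}\label{lem:lucky}
A single-pass algorithm with at most $Nbt^{1/3}$ bits of memory is lucky with probability at most $\xi^N$, where $\xi=o(1)$ depends neither on $N$ nor on the algorithm.
\end{lemma}
\begin{proof}
By a union bound, it suffices to treat one round $p$. Fix all the randomness of the earlier rounds. Let $R$ describe the deletions in round $p$, and let $\omega$ consist of the indices $J_{\ge p}$ and the later deletions in all instances. Then $\omega$ is independent of $R$. The memory state after round $p$ is a function of $R$, and the output is a function of this state and $\omega$.

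Let $q=\lceil\sqrt t\,\rceil$, and run the algorithm with one sample of $R$ and independent samples $\omega_1,\dots,\omega_q$. If one run is lucky in round $p$ with probability $\rho$, then by Jensen's inequality all $q$ runs are lucky in round $p$ with probability at least $\rho^q$.

Call a pair of an instance and a run a \emph{repeat} if this instance had the same $J_p$ in an earlier run. Given the earlier pairs, each pair is a repeat with probability at most $q/t$. So for $\theta=\gamma/(2\Lambda)$, the probability of more than $\theta Nq$ repeats is at most $(2(q/t)^\theta)^{Nq}$.

Now fix $\omega_1,\dots,\omega_q$ with at most $\theta Nq$ repeats. If all runs are lucky, then together they output at least $\gamma Nbq-\theta Nq\cdot\Lambda b=\gamma Nbq/2$ distinct special edges of round $p$, and none of them is deleted. This edge set is determined by the state after round $p$. A union bound over the states bounds the probability of this event by
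\[
2^{Nbt^{1/3}}(1-\delta)^{\gamma Nbq/2}=\bigl(2^{t^{1/3}/q}(1-\delta)^{\gamma/2}\bigr)^{Nbq}.
\]
Both bounds have the form $o(1)^{Nq}$, and hence $\rho\le o(1)^N$.
\end{proof}

The blueprint that we need uses the delayed random walks of~\cite{AJX2}, with different starting points on the two sides.

\begin{lemma}\label{lem:walk}
Let $\alpha,\beta\in(0,1)$ satisfy $\sqrt\alpha+\sqrt\beta\ge1$, and let $\delta>0$. For some $T$ there is a blueprint with $r=2$ and $T$ tags on each side such that $\nu\ge(1-\delta)T$ and $\kappa\le(\alpha+\beta+\delta)T$. If $\alpha=1/2$, then for every left tag $a$ and every string $\sigma$, the set $C$ contains $(a,\sigma)$ or $(a,\bar\sigma)$, where $\bar\sigma$ is the complement of $\sigma$.
\end{lemma}
\begin{proof}
Let $m$ be a large even integer, $u=\lceil\alpha m\rceil$ and $u'=\lceil\beta m\rceil+1$. Then $(\sqrt u+\sqrt{u'})^2\ge m+1$. Consider simple random walks on $\{0,\dots,m\}$ that freeze upon reaching $0$ or $m$. By the gambler's ruin formula, a walk from $u$ reaches height at least $i$ with probability $\min\{1,u/i\}$, for $1\le i\le m$. Choose $\ell$ so that every walk freezes within $\ell$ steps with probability at least $1-1/m$. Let $T=m\ell$ and $P=T+\ell$.

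The tags on each side are the delays $\tau\in\{0,\dots,T-1\}$. The walk of a left type $(\tau,\sigma)$ is at $u$ at time $\tau$. At each time $i>\tau$, unless it is frozen, it moves up if $\sigma_i=1$ and down otherwise. The walk of a right type starts at $u'$ and uses the opposite directions. Let $C$ be the set of types whose walk is not at $0$ at time $P$. Then $\kappa\le T(u+u'+2)/m$, which is small enough for large $m$. If $\alpha=1/2$, the walks of $(a,\sigma)$ and $(a,\bar\sigma)$ are reflections of each other about $m/2$, which proves the last statement.

Call a type \emph{short} if its walk freezes within $\ell$ steps. The \emph{height} of a short type is the maximum of its walk, and its \emph{peak time} is the first time $\theta\ge\tau$ at which this maximum is attained. Fix $\theta\in\{\ell,\dots,T-1\}$. Summing over the delays, the number of short left types with peak time $\theta$ and height $i$ is $2^P$ times the probability that a walk from $u$ freezes within $\ell$ steps and has maximum $i$. The analogous statement holds on the right.

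Form a bipartite graph on the short types of peak time $\theta$, joining two types if their heights sum to at least $m$. We claim that every vertex cover of this graph has size at least $(1-2/m)2^P$. This is clear if the cover contains a whole side. Otherwise, let $i-1$ be the largest height of a left type outside the cover. Then the cover contains all left types of height at least $i$ and all right types of height at least $m+1-i$, and $1\le i\le m$. The claim follows because, by the Cauchy--Schwarz inequality,
\[
\frac ui+\frac{u'}{m+1-i}\ge\frac{(\sqrt u+\sqrt{u'})^2}{m+1}\ge1.
\]
By K\H{o}nig's theorem, the graph has a matching of size at least $(1-2/m)2^P$. We make its edges links of round $\theta+1$. Doing so for all $\theta$ gives $\nu\ge(T-\ell)(1-2/m)\ge(1-\delta)T$ for large $m$.

To check the ban condition, extend the length-$\theta$ prefixes of two linked types by the same suffix. At time $\theta$ both walks have started, and their positions sum to at least $m$. From then on they move in opposite directions until one of them freezes. So if one reaches $0$, the other has reached $m$ by then, and its type is in $C$.
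\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:mmf}]
Let $\delta$ be small compared with $\eps$. Apply Lemma~\ref{lem:walk} with $\alpha=1/2$ and $\beta=(1-1/\sqrt2)^2$, and note that $\alpha+\beta=2-\sqrt2$. Add to the blueprint a mirror copy of itself: every tag $a$ gets a twin $\bar a$ on the opposite side, and $(\bar a,\bar\sigma)$ plays the role of $(a,\sigma)$. The result is a blueprint with $\nu\ge2(1-\delta)T$ and $\kappa\le2(2-\sqrt2+\delta)T$.

Let $M$ be the matching that joins $(a,w)$ to $(\bar a,w)$ for every array $w$ and every left tag $a$ of the original blueprint. By the last statement of Lemma~\ref{lem:walk}, the set $\widehat C$ touches every edge of $M$. The stream consists of $M$, followed by an instance of the combined blueprint. The graph is bipartite, and with probability $1-o(1)$ it has a matching of size $(1-2\delta)\nu b$.

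Every edge of the instance has an endpoint in $V(M)$, so the greedy algorithm always returns $M$. Hence, the second pass of an {\MMF} algorithm is a single-pass algorithm that starts reading the instance from a fixed state. Its memory is $o(bt^{1/3})$ bits, since $n=\Theta(b)$. Apply Lemma~\ref{lem:lucky} with $N=1$ and $\gamma=\delta/P$. With probability $1-o(1)$, the output either contains a deleted edge or has fewer than $\delta b$ special edges. In the second case it has at most $(\kappa+\delta+o(1))b$ edges, by Observation~\ref{obs:expansion}. The resulting ratio is at most $2-\sqrt2+O(\delta)+o(1)$.
\end{proof}

\appendix
\section{Inapproximability for All Two-Pass Algorithms}\label{app:hard}

Here we prove the remaining result.
\ThmHard*

We place independent inner instances on the edges of an outer expansion. The outer expansion hides from the first pass which inner instances matter, and these instances then defeat the second pass. For this we need the special edges of the outer expansion to form a matching. The following blueprint has this property; it encodes the construction of Kapralov~\cite{Kap13}.

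\begin{lemma}\label{lem:outer}
Let $r\ge2$ and $\zeta=(1-1/r)^r$. There is a blueprint with $\nu=r$ and $\kappa=(1-\zeta)r$ in whose expansion the special edges form a matching, and at most $\zeta rb$ edges avoid $\widehat C$.
\end{lemma}
\begin{proof}
Let $P=r+1$, and call a string \emph{$i$-alive} if its first $i$ symbols are non-zero. The left tags are $a_c$ for $c\in\Z_r$. The right tags are $o_p$ for $p\in[r]$ and $a'_c$ for $c\in\Z_r$. There are two kinds of links.
\begin{itemize}
\item In round $p\le r$, link $(a_c,\rho\,0\,z)$ to $(o_p,\rho\,c\,z)$ for every $c\in\Z_r$, every string $\rho$ of $p-1$ non-zero symbols, and every suffix $z$.
\item In round $r+1$, link $(a_c,\sigma)$ to $(a'_c,\sigma)$ for every $c$ and every $r$-alive $\sigma$.
\end{itemize}
Let $C$ contain the types $(a_c,\sigma)$ with $\sigma$ $r$-alive, and the types $(o_p,\sigma)$ with $\sigma$ $(p-1)$-alive but not $r$-alive. For every $(p-1)$-alive $\sigma$, one of $(a_c,\sigma)$ and $(o_p,\sigma)$ is in $C$, so the ban condition holds in round $p\le r$. In round $r+1$ it is immediate.

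The links form a matching that covers all left types, so $\nu=r$. Every type of $C$ is linked, and no link has both of its types in $C$. The links avoiding $C$ are those of the types $(o_p,\sigma)$ with $\sigma$ $r$-alive, and there are $\zeta r\cdot r^P$ of them. Hence $\kappa=(1-\zeta)r$.

Finally, links of round $p\le r$ that differ only in $z$ create the same edges. So the special edges are exactly the matching of Observation~\ref{obs:expansion}, and only $\zeta rb$ of them have both types outside $C$.
\end{proof}

Fix a large $r$ and a small $\delta$. The \emph{outer graph} is the expansion of this blueprint with parameter $d$ and without deletions; the symbols $b,t,P,\Lambda,J$ refer to it. An \emph{inner instance} is an instance of the blueprint of Lemma~\ref{lem:walk} for $\alpha=\beta=1/4$, with parameter $d'=\lceil\log^4d\rceil$. We denote its parameters by $b',t',P'$. It has $B=Tb'$ vertices on each side.

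To construct $G$, replace every outer vertex by $B$ vertices and every outer edge by an independent inner instance. Then $G$ is bipartite, $n=\Theta(bb')$ and $\log n=O(d\log d)$. The choice of $d'$ ensures that, for every constant $c$,
\begin{equation}\label{eq:params}
\log^cn=o(t'^{1/3})\qquad\text{and}\qquad b'\log^cn=o(t).
\end{equation}
The inner instances on the edges of $E_{p,j}$ form the \emph{block} $(p,j)$. We pad every block to exactly $N=\Lambda b$ instances using dummy instances that are not shown to the algorithm. The stream presents the blocks in lexicographic order, and the instances within a block are streamed together as in Lemma~\ref{lem:lucky}.

Call an edge \emph{crucial} if it is a special edge of an inner instance that sits on a special outer edge.

\begin{observation}\label{obs:composed}
With probability $1-o(1)$ we have $\mu(G)\ge(1-3\delta)rbB$. Every matching of $G$ has at most $(1-\zeta/2+2\delta+o(1))rbB$ non-crucial edges.
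\end{observation}
\begin{proof}
Before the deletions, the $rb$ special outer edges carry vertex-disjoint matchings of size at least $(1-\delta)B$ each. This gives the first statement. For the second, take all copies of the vertices in the outer set $\widehat C$. These are $(1-\zeta+o(1))rbB$ vertices. At most $\zeta rb$ outer edges avoid $\widehat C$, and all of them are special. For each of them take the set $\widehat C$ of its inner instance, which has at most $(\frac12+2\delta)B$ vertices. The chosen vertices touch every non-crucial edge.
\end{proof}

\begin{lemma}\label{lem:two_pass}
For every $p$ and every constant $\gamma>0$, the output of a two-pass semi-streaming algorithm is lucky for the block $(p,J_p)$ with probability $o(1)$.
\end{lemma}
\begin{proof}
Let $s$ be the number of memory bits. Fix $J_{<p}$ and all the blocks of earlier rounds. Let $X_j$ be the randomness of the block $(p,j)$, and let $W$ consist of $J_{>p}$ and the randomness of the later rounds. The variables $X_1,\dots,X_t,J_p,W$ are independent. Let $\pi_j$ be the memory state after the block $(p,j)$ in the first pass, and let $\pi=\pi_t$. These states depend only on $X_1,\dots,X_t$. By the chain rule, the mutual informations $I_j=I(X_j;\pi\mid X_{<j})$ satisfy $\sum_jI_j\le s$.

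Condition on $J_p=j$. The state in which the second pass enters the block $(p,j)$ is determined by $(X_{<j},\pi,W)$. Furthermore, the distribution of $X_{>j}$ given $(X_{\le j},\pi)$ depends only on $(\pi_j,\pi)$. So the output can be generated as follows.
\begin{enumerate}
\item Draw $(X_{\le j},\pi)$ and $W$.
\item Read the block $(p,j)$ once while simulating both passes on it.
\item Draw $X_{>j}$ given $(\pi_j,\pi)$, and complete the second pass.
\end{enumerate}
Consider a modified experiment in which Step~1 draws $X_j$ independently of $(X_{<j},\pi)$. If the pair $(\pi_j,\pi)$ is impossible, Step~3 uses an arbitrary fixed value. The Kullback--Leibler divergence of the real experiment from the modified one is $I_j$.

In the modified experiment, fix $(X_{<j},\pi,W)$ and the coins of Step~3. What remains is a single-pass algorithm for $N$ independent inner instances that uses $2s$ bits. By~\eqref{eq:params}, $2s\le Nb't'^{1/3}$ for large $d$. So by Lemma~\ref{lem:lucky} it is lucky with probability at most $2^{-N}$.

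By the data processing inequality, an event having probability $\rho$ in the real experiment and $\rho'$ in the modified one satisfies $\rho\log(1/\rho')\le I_j+1$. Thus, the real output is lucky with probability at most $(I_j+1)/N$. Averaging over $j$ gives the bound $(s/t+1)/N$, which is $o(1)$ by~\eqref{eq:params}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
An output with at least $\delta bB$ crucial edges and no deleted edge is lucky for some block $(p,J_p)$, with $\gamma=\delta T/(PP'\Lambda)$. By Lemma~\ref{lem:two_pass}, this happens with probability $o(1)$. By Observation~\ref{obs:composed}, with probability $1-o(1)$ the algorithm either fails or has a ratio of at most $1-\zeta/2+O(\delta)+o(1)$. The theorem follows since $\zeta\to1/e$ as $r\to\infty$.
\end{proof}

\end{document}
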